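\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Spin}{Spin}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Rational self-maps of K3 surfaces\\ and the decision problem for $\C(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the undecidability of the first-order theory of $\C(t)$ to a rigidity statement about an explicit family of quartic surfaces with an action of a group of order $48$. We prove that either $\C(t)$ is undecidable, or infinitely many of these quartics have an equivariant rational self-map of degree greater than one although they lack the invariant divisor classes from which such maps are classically built. The first step is to show, unconditionally, that equivariant domination between these surfaces is definable in the field $\C(t)$. We do not prove the rigidity statement, so undecidability is obtained only conditionally.
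\end{abstract}

\section{Introduction}

Hilbert's tenth problem asks for an algorithm that decides the solvability of polynomial equations. Over the arithmetic rings for which it was most studied, it now has a negative answer. Rings of integers of number fields were treated by Koymans and Pagano~\cite{KP} and by Alp\"oge, Bhargava, Ho, and Shnidman~\cite{ABHS}. The field $\Q$ and general number fields are treated in recent preprints of OpenAI~\cite{OpenAI} and of Bhargava and Burungale~\cite{BB}.

Among function fields, the answer is negative for $\R(t)$ by Denef~\cite{Denef}, for $\mathbb{F}_q(t)$ with $q$ odd by Pheidas~\cite{Pheidas}, and for $\C(t_1,t_2)$ by Kim and Roush~\cite{KR}. The outstanding case is $\C(t)$, where even the decidability of the full first-order theory is unknown. The usual proofs define valuations by means of norm forms or quaternion algebras, and these carry no information over $\C(t)$ because of Tsen's theorem.

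In this paper we connect the first-order problem to a question about K3 surfaces. Let $G\subset\PGL_4(\C)$ be the group of order $48$ generated by the even permutations and the even sign changes of the coordinates. It acts on the quartics
\begin{equation}\label{eq:family}
S_s:\quad s_0\sum_i x_i^4+s_1\sum_{i<j}x_i^2x_j^2+s_2\,x_0x_1x_2x_3=0 .
\end{equation}
Let $U\subset\PP^2$ be the set of $s$ for which $S_s$ is smooth. For $s,s'\in U$, we say that $S_{s'}$ \emph{dominates} $S_s$ if there is a $G$-equivariant dominant rational map $S_{s'}\dashrightarrow S_s$. We call $S_s$ \emph{compressible} if it has such a map to itself of degree greater than one. We call $S_s$ \emph{$m$-sparse} if $\NS(S_s)^G$ contains no nonzero class $x$ with $-m\le x^2\le 0$.

\begin{theorem}\label{thm:main}
At least one of the following statements holds.
\begin{enumerate}
\item[\rm(a)] The first-order theory of $\C(t)$ in the language of rings is undecidable.
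\item[\rm(b)] For every $m$, infinitely many pairwise non-isomorphic quartics $S_s$ of Picard number $20$ are both $m$-sparse and compressible.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Suppose that, for some $m$, no $m$-sparse quartic $S_s$ is compressible. Then $\C(t)$ is undecidable, and so is the function field of the real conic $x^2+y^2+1=0$.
\end{corollary}

We have not been able to exclude (b), so these results fall short of an unconditional proof that $\C(t)$ is undecidable. They also say nothing about its existential theory. Our reason for expecting (b) to be false is as follows. The classical self-maps of K3 surfaces come from multiplication on a genus one pencil and from endomorphisms of the abelian surface under a Kummer surface; see~\cite{Dedieu}. A $G$-stable pencil gives an invariant class of square $0$, and a $G$-stable Kummer structure gives one of square $-32$. Neither exists on a $32$-sparse quartic. The hypothesis of Corollary~\ref{cor:main} is thus an equivariant analogue of the statement that a very general projective K3 surface has no self-map of degree greater than one, which is studied by Dedieu~\cite{Dedieu} and is the main theorem of Chen~\cite{Chen}. It does not follow from that statement, since our surfaces are far from general.

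The link between the two subjects is the following unconditional result.

\begin{theorem}\label{thm:def}
The set of $(s',s)\in U\times U$ such that $S_{s'}$ dominates $S_s$ is definable in the field $\C(t)$.
\end{theorem}

Scanlon~\cite{Scanlon} showed that the isogeny relation and the groups of homomorphisms between complex elliptic curves are interpretable in $\C(t)$. He also showed that $\C$ with a predicate for the singular moduli is decidable, so that this definable set alone cannot settle the problem. Dembner and Franklin~\cite{DF} and Conant, Freitag, Terry, and Ye~\cite{CFTY} proved that $\C(t)$ is unstable. These are the closest earlier results that we know. Koll\'ar~\cite{Kollar} earlier applied the geometry of curves on varieties to diophantine subsets of $\C(t)$.

\medskip

Here is an outline of the proof. The field $\C(t)$ can quantify over all curves of bounded gonality. By a theorem of Graber, Harris, Mazur, and Starr~\cite{GHMS}, such curves suffice to detect equivariant rational maps between our surfaces. This gives Theorem~\ref{thm:def}.

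For abelian varieties, mutual domination is isogeny, which depends only on the rational Hodge structure. For a K3 surface that is not compressible, mutual domination is isomorphism, which depends on the integral Hodge structure. We use this on a one-parameter subfamily of~\eqref{eq:family}. A member of Picard number $20$ has an associated imaginary quadratic field $F$. If two suitable primes ramify in $F$, then changing a sign at one of them in the gluing of the transcendental lattice produces another member that is isomorphic to the first. This device is familiar from Oguiso's count of Fourier--Mukai partners~\cite{Oguiso}. It lets us recognize the fields $\Q(\sqrt{-eq})$ with $q$ prime and $e$ bounded.

Separately, we use Kuga--Satake varieties to define the relation ``$F$ embeds in the quaternion algebra $B$''. From it we recover primes and finite sets of primes as ramification sets, in the spirit of J.~Robinson~\cite{Robinson} and Poonen~\cite{Poonen}. The two constructions together define the Legendre symbol on enough finite sets of primes to encode every finite graph.

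\medskip

Section~\ref{sec:quartics} proves Theorem~\ref{thm:def} and studies isomorphisms between members of the family. Section~\ref{sec:primes} constructs the interpretation of the primes. Section~\ref{sec:final} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{The quartics $S_s$ and their twists}\label{sec:quartics}

Put $K=\C(t)$. Definable will mean definable in $K$ with parameters. The subfield $\C$ is defined by $\exists y\,(y^2=x^3+1)$, so complex varieties and constructible relations between their points are definable. An extension $L/K$ of degree at most $d$ is described by its structure constants, and a $K$-automorphism of $L$ by a matrix. We may therefore quantify over curves $C$ with a map to $\PP^1$ of degree at most $d$, over automorphisms of $C$ commuting with that map, and over morphisms from $C$ to the members of a fixed projective family. All curves $C$ below are smooth, projective, and connected.

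\subsection{Equivariant domination}

The matrices generating $G$ have determinant $1$ and fix the equation~\eqref{eq:family}. Hence $G$ fixes the holomorphic $2$-form of $S_s$, and each nontrivial element has only finitely many fixed points. The sign changes and the double transpositions generate a subgroup $G_0\simeq(\Z/2)^4$, and the corresponding matrices act irreducibly on $\C^4$.

\begin{lemma}\label{lem:nocurves}
For $s\in U$, no point and no irreducible rational curve of $S_s$ is stable under $G$. Every equivariant rational map $S_{s'}\dashrightarrow S_s$ is dominant.
\end{lemma}

\begin{proof}
The group $G_0$ has no fixed point in $\PP^3$. It would act faithfully on the normalization of a stable rational curve, but $(\Z/2)^4$ does not embed in $\PGL_2(\C)$. The image of a non-dominant equivariant map would be a stable point or a stable curve, and the curve would be rational since $S_{s'}$ has no holomorphic $1$-forms.
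\end{proof}

A \emph{pseudosection} of a proper morphism $X\to B$ is a subvariety of $X$ that dominates $B$ with irreducible, rationally connected general fibre. We use the following result.

\begin{theorem}[{\cite[Theorem 1.3]{GHMS}}]\label{thm:GHMS}
Let $B$ be an irreducible complex variety and $e$ a positive integer. There is a bounded family of maps $C_0\to B$ from smooth irreducible curves with the following property. A proper morphism $X\to B$ of relative dimension at most $e$ has a pseudosection if and only if its pullback to a very general member of the family has a section.
\end{theorem}

Theorem~\ref{thm:def} follows from the next proposition, since condition (ii) is first-order.

\begin{proposition}\label{prop:test}
There is an integer $d$ such that the following are equivalent for all smooth quartics $S'=S_{s'}$ and $S=S_s$.
\begin{enumerate}
\item[\rm(i)] $S'$ dominates $S$.
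\item[\rm(ii)] Let $C$ be a curve with an action of $G$ and a nonconstant $G$-invariant map to $\PP^1$ of degree at most $d$. If $C$ maps equivariantly to $S'$, then it maps equivariantly to $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
An equivariant map $C\to S'$ is nonconstant by Lemma~\ref{lem:nocurves}, and a rational map $S'\dashrightarrow S$ is undefined at only finitely many points. The two maps can be composed, so (i) implies (ii) for every $d$.

For the converse, fix $k$ such that the invariant forms of degree $k$ have no common zero in $\PP^3$. Three general such forms give a finite $G$-invariant morphism $\pi\colon S'\to\PP^2$ of degree $4k^2$. Let $B^\circ\subset\PP^2$ be a dense open set over which $\pi$ is \'etale, and put $S^\circ=\pi^{-1}(B^\circ)$. Then $G$ acts freely on $S^\circ$. Let $X^\circ\to B^\circ$ be the Weil restriction of the twist $(S\times S^\circ)/G$ along $S^\circ/G\to B^\circ$. Its fibre over $b$ is the variety of equivariant maps $\pi^{-1}(b)\to S$, which is a power of $S$. Extend $X^\circ$ to a variety $X$ proper over $\PP^2$.

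The dimension of $X$ does not depend on $s$ or $s'$. Theorem~\ref{thm:GHMS} therefore gives one family of test curves that serves for all $s$ and $s'$. Their genera, and hence their gonalities, are bounded. Let $d$ be $4k^2$ times a bound for the gonalities.

Let $C_0\to\PP^2$ be a very general test curve. An irreducible finite cover of $\PP^2$ of degree greater than one has no pseudosection, so any given such cover has no section over $C_0$. Applying this to a double cover whose branch curve contains $\PP^2\smallsetminus B^\circ$, we see that $C_0$ meets $B^\circ$. Applying it to the intermediate covers of the Galois closure of $\pi$, we see that $C_0\times_{\PP^2}S^\circ$ is irreducible. Let $C$ be its smooth projective model. It maps equivariantly to $S'$ and has an invariant map to $\PP^1$ of degree at most $d$. By (ii) it maps equivariantly to $S$, which means that $X$ has a section over $C_0$. Thus $X$ has a pseudosection $X_1$.

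For general $x\in S^\circ$, evaluation at $x$ sends the fibre of $X_1$ over $\pi(x)$ onto a rationally connected subvariety $R_x\subset S$. These subvarieties form an algebraic family, and $R_{gx}=gR_x$. Since $S$ is not uniruled, $R_x$ is either a point or a rational curve independent of $x$. In the second case the curve is $G$-stable, contrary to Lemma~\ref{lem:nocurves}. So $x\mapsto R_x$ is an equivariant rational map, and it is dominant by the same lemma.
\end{proof}

\subsection{Periods}

We refer to \cite{Huybrechts} for standard facts about K3 surfaces and lattices. Let $H=H^2(S_s,\Z)$, let $M=H^G$, and let $h\in M$ be the hyperplane class. The group $G$ has $15$ involutions and $32$ elements of order $3$. As symplectic automorphisms these have $8$ and $6$ fixed points respectively, so their traces on $H$ are $6$ and $4$. Hence $M$ has rank
\[(22+15\cdot 6+32\cdot 4)/48=5.\]
Its signature is $(3,2)$, and the orthogonal complement $M_h$ of $h$ in $M$ has signature $(2,2)$.

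The period of $S_s$ lies in the two-dimensional period domain of $M_h$, and the period map of $U$ is a local isomorphism onto an open subset of that domain. Indeed, the degree $4$ part of the Jacobian ideal is isomorphic to $\End(\C^4)$ as a representation, so its invariants are spanned by the equation itself. Thus the Kodaira--Spencer map is injective, and local Torelli applies.

\begin{lemma}\label{lem:torelli}
If there is a $G$-equivariant Hodge isometry $\psi\colon H^2(S_{s'},\Z)\to H^2(S_s,\Z)$, then $S_s$ and $S_{s'}$ are equivariantly isomorphic.
\end{lemma}

\begin{proof}
In the group generated by $-1$ and the Weyl group of $S_s$, there is a unique $w$ such that $w\psi$ matches the ample cones. Both cones are $G$-stable, so uniqueness shows that $w$ commutes with $G$. By the Torelli theorem, $w\psi$ is induced by a unique isomorphism, which is therefore equivariant.
\end{proof}

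\subsection{A one-parameter subfamily}\label{subsec:curve}

Fix $m\ge1$ and a prime $p\equiv-1\pmod{8\,m!\disc M_h}$. By quadratic reciprocity, the numbers $1,\dots,m$ and $\disc M_h$ are nonzero squares modulo $p$, and $-1$ is not a square. In particular $M_h\otimes\Z_p$ is a sum of two hyperbolic planes, with standard bases $e_i,f_i$ for $i=1,2$. The vectors $e_i+pf_i$ span a primitive sublattice isometric to $\langle 2p,2p\rangle$. Call a negative definite plane $P\subset M_h\otimes\Q$ \emph{admissible} if
\[(P\cap M_h)\otimes\Z_p\simeq\langle 2p,2p\rangle .\]
This is a $p$-adically open condition.

\begin{lemma}\label{lem:sparse}
If the period of $S_s$ is orthogonal to an admissible plane, then $S_s$ is $m$-sparse and has Picard number $20$.
\end{lemma}

\begin{proof}
The transcendental lattice has rank $2$, and $\NS(S_s)^G\otimes\Z_p\simeq\langle4,2p,2p\rangle$. This form is anisotropic because $p\equiv3\pmod 4$. Its values are squares modulo $p$, whereas $-1,\dots,-m$ are not.
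\end{proof}

By weak approximation on the Grassmannian, some smooth quartic in the family has period orthogonal to an admissible plane $P_0$. We take it as base point, and let $T_0$ be its transcendental lattice. Choose a primitive vector $v_0\in P_0\cap M$ and put
\[W=M\cap(T_0\oplus\Z v_0)_\Q,\qquad N_0=W^\perp\cap M .\]
These lattices have signatures $(2,1)$ and $(1,1)$. Let $D$ be the component of the period domain of $W$ that contains the base period. It is a copy of the upper half plane.

Near the base point, the locus in $U$ on which the classes of $N_0$ remain algebraic is a branch of an algebraic curve. Let $Y$ be a connected finite \'etale cover of the normalization of that curve. We choose it so that the monodromy fixes $N_0$ and acts on $W$ through a torsion-free group $\Gamma$, small enough for the Kuga--Satake construction of Section~\ref{sec:primes}. Parallel transport gives each $S_y$, for $y\in Y$, an equivariant marking by $H$ and a period in $D$ that is well defined modulo $\Gamma$. The period map is nonconstant, and it is algebraic by Borel's theorem~\cite{Borel}. Hence $\Gamma$ has finite index in $\OO(W)$, and $Y\to\Gamma\backslash D$ omits only finitely many points.

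We call $\omega\in D$ \emph{special} if it is orthogonal to a primitive vector $v\in W$. Then $v^2<0$, the transcendental lattice is $T=v^\perp\cap W$, and the Hodge endomorphisms of $T_\Q$ form the imaginary quadratic field
\begin{equation}\label{eq:field}
F=\Q\bigl(\sqrt{-\disc T}\bigr)=\Q\bigl(\sqrt{-v^2\disc W}\bigr).
\end{equation}
We call $F$ the field of $\omega$, and use the same words for points of $Y$. Every primitive $v\in W$ with $v^2<0$ determines one special point of $D$.

Choose $u\in T_0$ such that $\Delta=-v_0^2u^2$ is not a square. Then fix a positive integer $n$ such that:
\begin{itemize}
\item $n$ is divisible by $2\Delta$, $\disc M$, $\disc W$, and $\disc N_0$;
\item whenever $v\in W$ satisfies $v^2<0$ and $v\equiv v_0\pmod{nW}$, the plane spanned by $v$ and $N_0\cap M_h$ is admissible.
\end{itemize}
The second condition holds once $n$ is divisible by a large power of $p$. Primes not dividing $n$ will be called \emph{good}. Put $N=|v_0^2|^2\,|\disc W|^3$, which has no good prime factor. Finally, fix $q_0>4N^2$ so large that every special point of $D$ whose field ramifies at a prime $q>q_0$ is the period of a point of $Y$.

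\subsection{Isomorphic members of the subfamily}

Let $Z\subset Y\times Y$ be the set of pairs whose periods satisfy $\omega'=\varphi\omega$ for some $\varphi\in\OO(W_\Q)$ with $N\varphi(W)\subset W$. There are finitely many possible lattices $\varphi(W)$, so these $\varphi$ lie in finitely many double cosets of $\Gamma$. Thus $Z$ is the preimage of a finite union of Hecke correspondences, and is algebraic.

Call $y\in Y$ \emph{solitary} if $(y,y')\in Z$ for every $y'\in Y$ such that $S_y$ and $S_{y'}$ dominate each other. By Theorem~\ref{thm:def}, the set of solitary points is definable. Below, $\tau_v$ is the reflection in $v$, and $W_\ell=W\otimes\Z_\ell$. We shall use the following observation: if $\ell$ is good, $v\in W$ is primitive, and $\ell\mid v^2$, then
\begin{equation}\label{eq:reflection}
\tau_v(W_\ell)\ne W_\ell .
\end{equation}
Indeed, $W_\ell$ is unimodular, so $w\cdot v$ is a unit for some $w\in W_\ell$, and then $\tau_vw\notin W_\ell$.

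\begin{lemma}\label{lem:oneprime}
Let $y\in Y$ be special, with $v^2=qv_0^2$ for a good prime $q$. If $S_y$ is not compressible, then $y$ is solitary.
\end{lemma}

\begin{proof}
Suppose that $S_y$ and $S_{y'}$ dominate each other. The composite self-map of $S_y$ has degree one, so the two K3 surfaces are birational and hence isomorphic. Thus $y'$ is special, with data $T'$ and $v'$, and there is a Hodge isometry $T\to T'$. By Witt's theorem it extends to some $\varphi\in\OO(W_\Q)$.

Put $\delta=\disc T=\disc T'$. The usual formula for the discriminant of an orthogonal complement shows that $\delta$ divides $v^2\disc W$ and that $v'^2$ divides $\delta\disc W$. We also have $\delta W\subset T\oplus\Z v$. Write $\varphi v=\rho v'$ with $\rho\in\Q$. Then $(\rho v'^2)^2=v^2v'^2$, so $\rho v'^2\in\Z$. It follows that $\delta v'^2\varphi(W)\subset W$, and hence that $q^2N\varphi(W)\subset W$. The same holds for $\varphi\tau_v$.

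It remains to remove the factor $q^2$. Both $\delta$ and $v^2$ have valuation one at $q$, so the discriminant form of $T_q\oplus\Z_qv$ is a nondegenerate plane over $\mathbb{F}_q$. It has at most two isotropic lines. By~\eqref{eq:reflection}, the unimodular overlattices of $T_q\oplus\Z_qv$ are therefore exactly $W_q$ and $\tau_v(W_q)$. Since $v'^2$ also has valuation one, $\rho$ is a unit at $q$, and $\varphi^{-1}(W_q)$ is one of these two lattices. Replacing $\varphi$ by $\varphi\tau_v$ if necessary, we get $\varphi(W_q)=W_q$. Then $N\varphi(W)\subset W$, so $(y,y')\in Z$.
\end{proof}

The next lemma makes no assumption about self-maps.

\begin{lemma}\label{lem:twoprimes}
Let $y\in Y$ be special, and suppose that its field $F$ ramifies at two distinct good primes $q$ and $r$. Suppose that $q>q_0$ and that $r$ is a square in $\Q_\ell$ for every prime $\ell\mid n$. Then $y$ is not solitary.
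\end{lemma}

\begin{proof}
Let $\omega,T,v$ be the data of $y$. By~\eqref{eq:field}, both $q$ and $r$ divide $v^2$. Consider the indefinite ternary spaces
\[V_1=W_\Q,\qquad V_2=(N_0\oplus\Z v)_\Q .\]
We view their isometries as isometries of $M_\Q$ that act trivially on the orthogonal complement. Let $\mathcal{K}_i$ be the open subgroup of the finite adelic group $\OO(V_i)(\mathbb{A}_f)$ that preserves $M\otimes\widehat\Z$ and acts trivially on $M^\vee/M$. Let $\tau$ be the adelic isometry equal to $\tau_v$ at $r$ and to $1$ elsewhere. It belongs to both adelic groups. We claim that
\begin{equation}\label{eq:strong}
\tau=a_1k_1=a_2k_2,
\end{equation}
where $k_i\in\mathcal{K}_i$ and $a_i\in\SO(V_i)$ is rational with spinor norm $r$.

We use two facts about an indefinite rational space of dimension at least three: every positive rational number is the spinor norm of a rotation, and the rational spinor kernel is dense in the finite adelic spinor kernel \cite[101:8 and 104:4]{OMeara}. Choose $g\in\SO(V_i)$ of spinor norm $r$. At a prime dividing $n$, the element $g^{-1}\tau$ lies in the spinor kernel by our assumption on $r$. At a good prime $\ell$, including $\ell=r$, its spinor norm is the class of a unit. At such a prime, $\mathcal{K}_i$ contains the reflections in all vectors of unit norm in the unimodular lattice $W_\ell$ or $N_0\otimes\Z_\ell$. These vectors represent every unit, so the reflections realize every combination of determinant and unit spinor norm. Hence $g^{-1}\tau$ is a product of an element of the adelic spinor kernel and an element of $\mathcal{K}_i$. Density now gives~\eqref{eq:strong}.

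Put $\gamma=a_1^{-1}a_2=k_1k_2^{-1}$. This is an isometry of $M$ that is trivial on $M^\vee/M$. It extends by the identity on $M^\perp$ to an isometry of $H$, which commutes with $G$. Since $a_2$ fixes $T$, the point $\omega'=\gamma\omega$ equals $a_1^{-1}\omega$. It lies in $D$ because $a_1$ is a rotation of positive spinor norm. It is special with field $F$, and $q>q_0$, so it is the period of some $y'\in Y$. By Lemma~\ref{lem:torelli}, the surfaces $S_y$ and $S_{y'}$ are equivariantly isomorphic.

Suppose that $(y,y')\in Z$, with $\omega'=\varphi\omega$ as in the definition of $Z$. Then $z=a_1\varphi$ fixes $\omega$, and
\[Nz(W)\subset a_1(W)=\tau(W).\]
Since $T_\Q\cap\tau(W)=T$, the element $Nz$ acts on $T$ as an algebraic integer of $F$ of absolute value $N$. As $|\disc F|\ge q>4N^2$, this integer is rational. Thus $z$ is $\pm1$ or $\pm\tau_v$. At each good prime the inclusion above is an inclusion of unimodular lattices, and so is an equality. At $q$ it gives $z(W_q)=W_q$, which forces $z=\pm1$ by~\eqref{eq:reflection}. At $r$ it then gives $W_r=\tau_v(W_r)$, contradicting~\eqref{eq:reflection}. Hence $(y,y')\notin Z$.
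\end{proof}

To make use of these lemmas, we must be able to speak of primes inside $K$. The following proposition, proved in Section~\ref{sec:primes}, allows this.

\begin{proposition}\label{prop:primes}
The field $K$ interprets the set of imaginary quadratic fields, the set of primes, and the set of finite sets of primes, together with membership and the relation ``$r$ splits in $F$''. In this interpretation, the relation ``$y\in Y$ is special with field $F$'' is definable.
\end{proposition}

\section{Proof of Proposition \ref{prop:primes}}\label{sec:primes}

We begin with the fields, following~\cite{Scanlon}. For an elliptic curve $E$ over $\C$, the group $E(\C)$ is divisible, so
\[E(\C(E))/2E(\C(E))\simeq\End(E)/2\End(E).\]
Thus $E$ has complex multiplication if and only if this group has order $4$. Two such curves have the same CM field if and only if there is a nonconstant map between them. Both conditions are definable, so the imaginary quadratic fields are interpreted as isogeny classes of CM curves. We write $F^1$ for the norm one torus of $F$, which is the Hodge group of these curves.

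We next recall the Kuga--Satake construction \cite{Deligne}. Let $V$ be a rational quadratic space of signature $(2,j)$. A point $x$ of its period domain is an oriented positive plane in $V_\R$. If $e_1,e_2$ is an oriented orthonormal basis of that plane, then left multiplication by $e_1e_2$ is a complex structure on the even Clifford algebra $C^+(V)_\R$. This defines an abelian variety $\A_x$ up to isogeny. Its Hodge group lies in $\Spin(V)$ and maps with finite kernel onto the Hodge group of $(V,x)$. Over the quotient of the period domain by a sufficiently small arithmetic group, which is quasi-projective, the $\A_x$ form a projective abelian scheme.

Apply this first to $W_\Q$, and pull the abelian scheme back to $Y$. If $y$ is special with field $F$, the complex structure lies in $C^+(T)_\R\simeq F\otimes\R$, so $\A_y$ is isogenous to a power of an elliptic curve with CM by $F$. Otherwise the Hodge group of $\A_y$ is $\Spin(W)$, and $\A_y$ has no CM factor. So $y$ is special with field $F$ if and only if a curve with CM by $F$ maps nonconstantly to $\A_y$. This proves the last assertion of the proposition.

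Now fix a space $V$ of signature $(2,5)$. Let $C$ be a curve of genus two whose Jacobian $A$ is simple, and let $E$ have CM by $F$. Say that $C$ and $E$ are \emph{linked} if both map nonconstantly to $\A_x$ for some period $x$ of $V$. This is definable. So is the simplicity of $A$, which says that $C$ has no nonconstant map to an elliptic curve.

\begin{lemma}\label{lem:linked}
The curves $C$ and $E$ are linked if and only if $\End(A)\otimes\Q$ is a quaternion algebra in which $F$ embeds.
\end{lemma}

\begin{proof}
Suppose that $\End(A)\otimes\Q$ is a quaternion algebra $B$ containing $F$. It is indefinite, and we may identify $H_1(A,\Q)$ with $B$ so that the complex structure is left multiplication by some $J_1\in B_\R$. Let $J_2\in F\otimes\R$ be a square root of $-1$. Left multiplication by $J_2$ on $B$ defines an abelian surface isogenous to $E^2$.

The reduced norm makes $B$ a quadratic space of signature $(2,2)$, with $C^+(B)=B\times B$. Its spin group is the product $B^1\times B^1$ of the norm one groups, acting by $b\mapsto g_1bg_2^{-1}$. The element $(J_1,J_2)$ acts as $-1$ on one definite plane and as $+1$ on its orthogonal complement. After changing the sign of $J_2$ if necessary, the first plane is positive. For one of its orientations we then have $e_1e_2=(J_1,J_2)$. The space $B$ embeds in $V$ by the Hasse--Minkowski theorem, since the codimension is three and the signatures allow it. Let $x$ be the resulting period of $V$. As $C^+(V)$ is a faithful module over $B\times B$, both $A$ and $E$ are isogeny factors of $\A_x$.

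Conversely, suppose that $A$ and $E$ are factors of $\A_x$. Let $T\subset V$ be the transcendental part of $(V,x)$, and let $k$ be its algebra of Hodge endomorphisms. Up to isogeny, both $F^1$ and $\Hg(A)$ are quotients of $\Hg(T)$. We use two classifications.
\begin{itemize}
\item By \cite{Zarhin}, either $k$ is a totally real field and $\Hg(T)$ is semisimple, or $k$ is a CM field and $\Hg(T)$ is the unitary group of a hermitian form on the $k$-vector space $T$.
\item For a simple abelian surface $A$, the group $\Hg(A)$ is one of the following \cite[\S2]{MZ}: $\mathrm{Sp}_4$; the Weil restriction of $\mathrm{SL}_2$ from a real quadratic field; the group $B^1$, when $\End(A)\otimes\Q$ is a quaternion algebra $B$; or a $\Q$-simple torus of dimension two, split by the Galois closure of a quartic CM field.
\end{itemize}
Since $F^1$ is a quotient, $k$ is a CM field. In particular $\dim_\Q T$ is even, and so at most $6$.

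Suppose that $[k:\Q]>2$. Then $\dim_kT=1$, and $\Hg(T)$ is a torus of dimension $[k:\Q]/2\le3$. Thus $\Hg(A)$ is a torus, $[k:\Q]=6$, and $\Hg(T)$ is isogenous to $F^1\times\Hg(A)$. The Galois group of $\Q$ then acts on the characters of $\Hg(T)$ through a $2$-group. This is impossible, because it permutes transitively the three pairs of opposite characters given by the embeddings of $k$.

So $k$ is imaginary quadratic, and $\Hg(T)$ is isogenous to $k^1\times\mathrm{SU}(T)$. The second factor is trivial or absolutely simple of dimension $3$ or $8$. It follows that $k\simeq F$, and the only possibility in the list is that $\Hg(A)=B^1$ is isogenous to $\mathrm{SU}(T)$. This group splits over $k$. Hence $F$ splits $B$, and so embeds in it.
\end{proof}

Every indefinite division quaternion algebra $B$ over $\Q$ is the endomorphism algebra of a simple abelian surface, and every simple abelian surface is isogenous to a Jacobian. Identify $B$ with its set of ramified primes, which is an arbitrary nonempty finite set of even cardinality. The field $F$ embeds in $B$ if and only if no prime of $B$ splits in $F$. By Lemma~\ref{lem:linked}, the curves linked to some $E$ form a definable set that parametrizes these $B$, and the embedding relation is definable.

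The splitting of finitely many primes in $F$ can be prescribed freely. Hence $B\subset B_1\cup B_2$ if and only if every field that embeds in both $B_1$ and $B_2$ embeds in $B$. In particular inclusion and equality are definable, and the two-element sets, which we call pairs, are the minimal ones.

Two distinct pairs meet if and only if their union contains exactly three pairs. We represent a prime $r$ by two distinct pairs $B_1,B_2$ that meet in $r$. A pair contains $r$ if and only if it meets both $B_1$ and $B_2$ and is not the third pair inside $B_1\cup B_2$. This defines equality of primes. A prime $r$ belongs to $B$ if and only if some pair containing $r$ lies in $B$. It fails to split in $F$ if and only if $F$ embeds in some pair containing $r$. Finally, every finite set of primes is an intersection of two of the sets $B$. This completes the proof of Proposition~\ref{prop:primes}. \qed

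\section{Proof of the main theorem (Theorem~\ref{thm:main})}\label{sec:final}

Suppose that (b) fails for some $m$, and make the choices of \S\ref{subsec:curve} for that $m$. Up to isomorphism, only finitely many $m$-sparse quartics of Picard number $20$ are compressible. We enlarge $q_0$ so that it exceeds the discriminants of their transcendental lattices. We shall define every finite graph in $K$ by fixed formulas with varying parameters.

Fix a good prime $a\equiv3\pmod4$. Call a good prime \emph{visible} if it is inert in at least one of the fields
\begin{equation}\label{eq:fixed}
\Q(\sqrt{-1}),\qquad \Q(\sqrt{-a}),\qquad \Q(\sqrt{-\ell})\quad(\ell\text{ a prime dividing }n).
\end{equation}
By Proposition~\ref{prop:primes}, the visible primes form a definable set. A good prime that is not visible is congruent to $1$ modulo $8$ and is a square modulo every odd prime dividing $n$. It is therefore a square in $\Q_\ell$ for every $\ell\mid n$.

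\begin{lemma}\label{lem:ramified}
The relation ``$r$ is visible and ramifies in $F$'' is definable.
\end{lemma}

\begin{proof}
By Chebotarev's theorem, $F\subset F_1F_2F_3$ if and only if every prime that splits in $F_1$, $F_2$, and $F_3$ splits in $F$. So this relation between imaginary quadratic fields is definable.

Let $r$ be inert in a field $F_1$ from~\eqref{eq:fixed}. We claim that $r$ is unramified in $F$ if and only if $F\subset F_1F_2F_3$ for some $F_2,F_3$ in which $r$ splits. This condition is clearly sufficient. If $r$ splits in $F$, take $F_2=F_3=F$. If $r$ is inert in $F$, choose any $F_2$ in which it splits. Let $d,d_1,d_2$ be the discriminants of $F,F_1,F_2$. Then $dd_1$ is a square in $\Q_r$, so we may take the imaginary field $F_3=\Q(\sqrt{dd_1d_2})$.
\end{proof}

Say that $F$ is \emph{attached} to a prime $q$ if $q$ is the only visible prime ramified in $F$, and $F$ is the field of a solitary special point of $Y$. This relation is definable. If $q>q_0$ and $F$ is attached to $q$, then Lemma~\ref{lem:twoprimes} shows that no other good prime ramifies in $F$. Thus
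\begin{equation}\label{eq:attached}
F=\Q(\sqrt{-eq}),\qquad\text{where $e$ is a product of primes dividing $n$.}
\end{equation}

\begin{lemma}\label{lem:graphs}
For every graph on $\{1,\dots,j\}$, there are distinct visible primes $q_1,\dots,q_j>q_0$ such that:
\begin{itemize}
\item $q_i\equiv1\pmod{8n}$, and some field is attached to $q_i$;
\item for $i\ne i'$, we have $\bigl(\frac{q_i}{q_{i'}}\bigr)=1$ if and only if $i$ and $i'$ are adjacent.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $q_1,\dots,q_{i-1}$ have been chosen, and let $\mathcal{O}$ be the ring of integers of the real quadratic field $\Q(\sqrt\Delta)$. The primes $a,q_1,\dots,q_{i-1}$ are unramified in $\mathcal{O}$, so the norm is surjective on units modulo each of them. Every narrow ray class contains infinitely many prime ideals of degree one. We may therefore choose a totally positive $\alpha\equiv1\pmod{8n^2\mathcal{O}}$ whose norm is a prime $q_i>q_0$, such that $q_i$ is a nonresidue modulo $a$ and has the required symbols modulo $q_1,\dots,q_{i-1}$. Then $q_i\equiv1\pmod{8n}$, so these symbols are symmetric. Also $q_i$ is inert in $\Q(\sqrt{-a})$, so it is visible.

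Since $2\Delta\mid n$, we can write $\alpha=b+c\sqrt\Delta$ with integers $b\equiv1$ and $c\equiv0$ modulo $n$. Put
\[v=b\,v_0+c\,(v_0^2)\,u\in W .\]
As $u\cdot v_0=0$, we have $v^2=(b^2-\Delta c^2)v_0^2=q_iv_0^2$. A prime dividing $v$ must therefore divide $v_0^2$, and hence $n$. But $v\equiv v_0\pmod{nW}$, so $v$ is primitive.

By~\eqref{eq:field}, the only good prime ramified in the field of the corresponding special point is $q_i$. That point is the period of some $y\in Y$, since $q_i>q_0$. By Lemma~\ref{lem:sparse} and the choice of $n$, the quartic $S_y$ is $m$-sparse of Picard number $20$. Its transcendental lattice has discriminant divisible by $q_i$, so $S_y$ is not compressible. By Lemma~\ref{lem:oneprime}, $y$ is solitary. Hence its field is attached to $q_i$.
\end{proof}

Given a finite set of primes, join two distinct members if one of them splits in a field attached to the other. By Proposition~\ref{prop:primes}, this is a uniformly interpretable family of graphs. Consider the set $\{q_1,\dots,q_j\}$ of Lemma~\ref{lem:graphs}. Every field attached to $q_i$ has the form~\eqref{eq:attached}, and for $i'\neq i$ we have
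\[\Bigl(\frac{-eq_i}{q_{i'}}\Bigr)=\Bigl(\frac{q_i}{q_{i'}}\Bigr),\]
because $q_{i'}\equiv1\pmod{8n}$. So the graph on this set is the prescribed one, and the family contains every finite graph.

For a sentence $\psi$ about graphs, let $\psi^*$ be the following sentence in the language of rings: for all values of all the parameters, if our formulas interpret a graph, then that graph satisfies $\psi$. The set of $\psi$ such that $K\models\psi^*$ contains every sentence true in all graphs, and it contains no sentence that fails in a finite graph. No recursive set has these two properties \cite{ELTT}. Since $\psi\mapsto\psi^*$ is computable, the theory of $K$ is undecidable. This proves Theorem~\ref{thm:main}.

\medskip

The first assertion of Corollary~\ref{cor:main} is immediate. For the second, adjoining $\sqrt{-1}$ to the function field of the real conic gives a field isomorphic to $\C(t)$, and a field interprets its finite extensions.

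\end{document}
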